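\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A classification of small polynomial functors]{A classification of small polynomial functors as representations of a single group}
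\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a small polynomial functor from spectra to spectra is determined by its value at one large spectrum $A$, together with the action of $\Aut(A)$. Evaluation at $A$ is an equivalence between the $\lambda$-accessible functors of degree at most $n$ and the spectra with $\Aut(A)$-action whose homotopy groups satisfy two elementary conditions. The same holds over every additive $\infty$-category. In particular, the finitary $n$-excisive functors on modules over a connective ring spectrum $R$ are the polynomial representations of degree at most $n$ of $\GL_\kappa(R)$, for any $\kappa\geq\aleph_2$.
\end{abstract}

\subjclass[2020]{Primary 55P65; Secondary 18F50, 20J06, 55P42}
\keywords{polynomial functors, small functors, Goodwillie calculus, acyclic groups}

\maketitle

\section{Introduction}

Write $\Sp$ for the $\infty$-category of spectra. A functor $\Sp\to\Sp$ is \emph{$\lambda$-accessible} if it commutes with $\lambda$-filtered colimits, \emph{small} if this holds for some regular cardinal $\lambda$, and \emph{finitary} if it holds for $\lambda=\omega$. It has \emph{degree at most $n$} if its $(n+1)$-st cross effect vanishes. Every $n$-excisive functor has this property.

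In this paper we classify the small functors of every finite degree. They turn out to be representations of one group. Fix $\lambda$, let $A$ be the wedge of $\kappa$ copies of each $\lambda$-compact spectrum, with $\kappa$ large enough, and let $G$ be the $\infty$-group of self-equivalences of $A$. A functor $F$ yields a spectrum $F(A)$ with $G$-action, in the naive sense of a local system on $BG$. For $\lambda$-accessible functors of finite degree nothing is lost:
\[
\Nat(F,F')\simeq \hom(F(A),F'(A))^{hG}.
\]
Conversely, a spectrum with $G$-action extends to a $\lambda$-accessible functor of degree at most $n$ exactly when its homotopy groups satisfy two conditions. First, each element is fixed by the stabilizer of some map from a $\lambda$-compact spectrum to $A$. Second, the product $(g_0-1)\cdots(g_n-1)$ acts as zero whenever $g_i=\id+f_i$ and all the composites $f_if_j$ vanish. The action of non-invertible maps, with all its coherences, then exists and is unique. The $n$-excisive functors correspond to the representations built by colimits and shifts from smash products of at most $n$ spectra $\hom(K,A)$, with $K$ $\lambda$-compact. The precise statements are Theorem~\ref{main} and Corollary~\ref{small}.

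The problem comes from Goodwillie's calculus. Finitary homogeneous functors were classified by Goodwillie, \cite{Goodwillie}. Finitary polynomial functors were classified by Dwyer and Rezk (unpublished), by Arone and Ching, \cite{AC}, and, in terms of Mackey functors, by Glasman, \cite{Glasman}. Chorny, \cite{Chorny}, asked what becomes of these classifications for small functors, and settled the linear case: small linear functors form the opposite of the category of pro-spectra; see also \cite{Chorny2}. Our theorem treats all degrees and all $\lambda$ at once.

As far as we know, the result is new for finitary functors as well, and there a simpler group suffices. For a connective ring spectrum $R$, let $\GL_\kappa(R)$ be the automorphism group of a free module of rank $\kappa\geq\aleph_2$. The finitary $n$-excisive functors from $R$-modules to spectra are the polynomial representations of $\GL_\kappa(R)$ of degree at most $n$. By Glasman's theorem, the case $n=2$ over the sphere embeds \emph{genuine} $C_2$-spectra fully faithfully in local systems on an acyclic space. We also deduce that topological Hochschild cohomology is group cohomology, and that $R$ can be recovered from the ring $\pi_0R$ and the space $B\GL_\kappa(R)$.

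The model for such statements is Schur's theory of polynomial representations. The closest homological predecessors compare functor homology with the stable homology of the groups $\GL_m(R)$, $m\to\infty$. They are due to Betley, \cite{Betley}, and Suslin, \cite[Appendix]{FFSS}, for finite fields, to Scorichenko, \cite{Scorichenko}, for rings (see also \cite{Djament}), and to Dundas and McCarthy, \cite{DM}, for linear coefficients. In those theorems the homology of $\GL_\infty(R)$, that is, of algebraic $K$-theory, appears as an extra factor. In general this rules out an embedding of categories, even for constant functors. Our group is acyclic with all polynomial coefficients of the kind we need, so there is neither a stable range nor an extra factor.

Several ideas in the proof are borrowed. Acyclicity with constant coefficients for infinite-dimensional vector spaces is due to de la Harpe and McDuff, \cite{HM}. Like them, we combine invariant flags, the Eilenberg swindle, and a comparison of triangular and diagonal groups that goes back to Quillen, \cite{Quillen}. The vanishing of stable homology with reduced polynomial coefficients is due to Betley, \cite{Betley2}. Resolutions by vectors in general position are a standard tool, cf.~\cite{NS}. The device of expressing an arbitrary map through split ones by finite differences appears in \cite{Scorichenko}.

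Some hypothesis on the degree is necessary. Take $F=\Sigma^\infty_+\Map(K,-)$ with $K\neq0$. The projection of $F(A)$ onto the components of split monomorphisms is $G$-equivariant. It is not induced by a natural transformation, since by Yoneda's lemma that transformation would be the identity.

\subsection*{The paper is organized as follows}
Section~\ref{prelim} recalls cross effects and introduces the object $A$, over an arbitrary additive $\infty$-category. Sections~\ref{acyclic} and~\ref{natural} contain the main work. In the first we compute the homology of $G$ with polynomial coefficients, and convert it into cohomology by means of small linear functors. In the second we deduce that evaluation at $A$ is fully faithful. Section~\ref{classification} states the classification and its consequences, and Section~\ref{proofsection} completes the proof by identifying the image.

We work with $\infty$-categories throughout. Additivity of the source is used in an essential way, and we make no claim about functors defined on spaces. We do not know whether our bound on $\kappa$ is optimal.

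\section{Preliminaries on polynomial functors}\label{prelim}

Fix a regular cardinal $\lambda$ and a small additive $\infty$-category $\cA$ that has sums of fewer than $\lambda$ objects. Put $\cC=\Ind_\lambda(\cA)$. This category is additive and idempotent complete, and it has all sums. The objects of $\cA$ are $\lambda$-compact in $\cC$ and are closed under sums of fewer than $\lambda$ terms. There are two main examples. If $\cA$ consists of the $\lambda$-compact spectra, then $\cC=\Sp$. If $\lambda=\omega$ and $\cA$ consists of the finitely generated free modules over a connective ring spectrum $R$, then $\cC$ is a full subcategory of $R$-modules.

We extend every functor $\cA\to\Sp$ or $\cA\to\Ab$ to $\cC$ by $\lambda$-filtered colimits, without changing its name. Extension commutes with colimits, smash products and homotopy groups. We write $\Map$ for mapping spaces, $[-,-]$ for their groups of components, and $\hom$ and $\Nat$ for mapping spectra. For $K\in\cA$, let $h^K\colon\cA\to\Sp$ be the additive functor with connective values such that $\Omega^\infty h^K=\Map(K,-)$. Then $\Nat(h^K,L)\simeq L(K)$ for every additive functor $L$.

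Let $X=X_1\oplus\dots\oplus X_m$, and let $\varepsilon_i$ be the idempotent of $X$ that kills $X_i$ and preserves the other summands. The cross effect $\cro_mF(X_1,\dots,X_m)$ is the summand of $F(X)$ cut out by $\prod_i(1-F(\varepsilon_i))$. A covariant or contravariant functor has \emph{degree at most $n$} if $\cro_{n+1}F=0$. It is \emph{polynomial} if it has finite degree, and \emph{reduced} if $F(0)=0$. Extension to $\cC$ preserves the degree. A functor to $\Ab$ has degree at most $n$ if and only if
\begin{equation}\label{deviation}
\sum_{S\subset\{0,\dots,n\}}(-1)^{|S|}F(f+f_S)=0,\qquad f_S=\sum_{i\in S}f_i,
\end{equation}
for all parallel maps $f,f_0,\dots,f_n$, \cite{EM}. This property passes to subfunctors and quotients. A functor $F$ to $\Sp$ has degree at most $n$ if and only if all $\pi_iF$ do. We call $F$ \emph{degreewise polynomial} if each $\pi_iF$ is polynomial, of a degree that may depend on $i$.

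For functors between stable $\infty$-categories we use three standard facts, \cite[\S\S6.1.3--6.1.4]{HA}. A smash product of $k$ exact functors is $k$-excisive. If $F$ is $n$-excisive, $n\geq1$, then $\cro_nF$ is exact in each variable. If moreover $\cro_nF=0$, then $F$ is $(n-1)$-excisive.

\begin{lemma}\label{generators}
The functors $\cA\to\Sp$ of degree at most $n$ form the localizing subcategory generated by the functors $h^{K_1}\wedge\dots\wedge h^{K_k}$, $0\leq k\leq n$. If $\cA$ is stable, the same holds for $n$-excisive functors, with $\hom(K,-)$ in place of $h^K$.
\end{lemma}

\begin{proof}
The functors of degree at most $n$ form a localizing subcategory containing the listed ones. A local set of generators spans a coreflective localizing subcategory. So it suffices to show that a functor $F$ of degree at most $n$ vanishes if $\Nat(-,F)$ vanishes on the list.

For $n=0$ the functor $F$ is constant and this is clear. For $n\geq1$ the functor $\cro_nF$ is additive in each variable. The sum $\oplus\colon\cA^n\to\cA$ is both left and right adjoint to the diagonal, and the summands of $F\circ\oplus$ other than $\cro_nF$ are constant in some variable. Hence
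\[
\Nat(h^{K_1}\wedge\dots\wedge h^{K_n},F)\simeq\Nat(h^{K_1}\boxtimes\dots\boxtimes h^{K_n},\cro_nF)\simeq\cro_nF(K_1,\dots,K_n).
\]
Thus $F$ has degree at most $n-1$, and we conclude by induction. The excisive case is identical, given the three facts above.
\end{proof}

We now introduce the group. Let $A_0$ be the sum of a set of representatives of the equivalence classes of objects of $\cA$. Let $\mu\geq\lambda$ be a cardinal bounding the number of these classes, and let $\kappa\geq\mu^{++}$. Put
\[
A=A_0^{(\kappa)},\qquad G=\Aut(A),
\]
where $X^{(I)}$ denotes the sum of $I$ copies of $X$. We regard $BG$ as the space of objects of $\cC$ equivalent to $A$. Restriction to $BG$ is a colimit preserving functor
\[
\ev\colon\Fun(\cA,\Sp)\longrightarrow\Sp^{BG},\qquad F\mapsto F(A).
\]

Note that $A\simeq A\oplus A\simeq A^{(\omega)}$. We view $A$ as a sum of objects of $\cA$, and a sum of fewer than $\lambda$ of these summands is called a \emph{small subsum}. Every map from an object of $\cA$ to $A$ factors through a small subsum.

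\begin{lemma}\label{transitive}
For $K\in\cA$, every split monomorphism $K\to A$ is equivalent under $K$ to the inclusion $K\to K\oplus A$.
\end{lemma}

\begin{proof}
The map factors through a small subsum, and the remaining summands add up to a copy of $A$. Its complement is therefore $Q\oplus A$, where $Q$ is a retract of $A$. Write $A\simeq Q\oplus Q'$. Then $A\simeq Q^{(\omega)}\oplus Q'^{(\omega)}\simeq Q\oplus A$.
\end{proof}

We denote by $G_K$ the $\infty$-group of automorphisms of $K\oplus A$ under $K$. By the lemma, the space of split monomorphisms $K\to A$ has homotopy orbit space $BG_K$.

\section{Homology with polynomial coefficients}\label{acyclic}

In this section $T$ denotes a polynomial functor $\cC^{\op}\to\Ab$. It defines a local system on every space of objects of $\cC$. Our aim is to show that the homology of $BG_K$ with coefficients in $T$ is just $T(K)$.

\subsection{Extensions and flags}
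For $X,Z\in\cC$, let $\cE(X,Z)$ be the space of cofibre sequences $Z\to E\to X$ that admit a splitting. The functor $Z\mapsto\Map(-,Z)|_{\cA}$ embeds $\cC$ additively in the stable category $\Fun(\cA^{\op},\Sp)$. This identifies $\cE(X,Z)$ with the base component of $\Map(X,\Sigma Z)$. Thus $\cE(-,Z)$ is a contravariant functor to pointed connected spaces, and it takes finite sums to products. Put
\[
Y_q(X)=H_q\bigl(\cE(X,Z);\,E\mapsto T(E)\bigr).
\]
Pulling back extensions makes $Y_q$ a contravariant functor of $X$.

\begin{lemma}\label{radical}
The functors $Y_q$ are polynomial. They are reduced for $q>0$, and $Y_0(0)=T(Z)$.
\end{lemma}

\begin{proof}
The second sentence holds because $\cE(0,Z)$ is contractible. Let $T$ have degree at most $d$, and let $X=X_1\oplus\dots\oplus X_m$. Model each $\cE(X_i,Z)$ by a CW complex with one vertex, and $\cE(X,Z)$ by their product. The cellular chain complex with local coefficients has a summand $T(Z\oplus X)$ for each cell $c_1\times\dots\times c_m$.

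The idempotent $\varepsilon_i$ collapses the $i$-th factor. It therefore acts on this summand by $T(1\oplus\varepsilon_i)$ if $c_i$ is the vertex, and by zero otherwise. In a cell of dimension $q$, at least $m-q$ of the $c_i$ are vertices. Since $T(Z\oplus-)$ has degree at most $d$, the operator $\prod_i(1-\varepsilon_i)$ vanishes on $q$-chains when $m-q>d$. Hence $Y_q$ has degree at most $d+q$.
\end{proof}

Let $BP$ be the space of arrows of $\cC$ equivalent to the inclusion $A\to A\oplus A$. Taking the target gives a map $BP\to BG$. Taking the source and the cofibre gives a fibration
\begin{equation}\label{parabolic}
\cE(A,A)\longrightarrow BP\longrightarrow BG\times BG.
\end{equation}

\begin{lemma}\label{flags}
For every local system $L$ on $BG$, the map $H_*(BP;L)\to H_*(BG;L)$ is surjective.
\end{lemma}

\begin{proof}
Call a preorder $\preceq$ on the set $\kappa$ \emph{narrow} if each set $D_\alpha=\{\beta\mid\beta\preceq\alpha\}$ has cardinality at most $\mu$. Any family of relations $\beta\preceq\alpha$, with at most $\mu$ elements $\beta$ for each $\alpha$, generates a narrow preorder. In particular, narrow preorders form a directed set under inclusion.

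Let $A_\preceq$ be the diagram $J\mapsto A_0^{(J)}$, indexed by the poset of downward closed subsets $J\subset\kappa$. It is the sum over $\alpha$ of the free diagrams generated by $A_0$ at $D_\alpha$. Hence
\[
\Map(A_\preceq,A_\preceq)\simeq\prod_{\alpha<\kappa}\Map\bigl(A_0,A_0^{(D_\alpha)}\bigr).
\]
Enlarging the preorder restricts the diagram. Evaluation at $J=\kappa$ thus gives a map of monoids
\[
\colim_{\preceq}\Map(A_\preceq,A_\preceq)\longrightarrow\Map(A,A)=\prod_{\alpha<\kappa}\Map(A_0,A).
\]
It is injective on homotopy groups, since $A_0^{(D_\alpha)}$ is a retract of $A$. It is surjective, since every class in $\pi_*\Map(A_0,A)$ involves at most $\mu$ copies of $A_0$. So it is an equivalence, and $BG\simeq\colim_\preceq B\Aut(A_\preceq)$.

It remains to lift each map $B\Aut(A_\preceq)\to BG$ to $BP$. Hajnal's free set theorem, \cite{Hajnal}, says the following. If $\nu<\kappa$ and $D_\alpha\subset\kappa$, $\alpha<\kappa$, are sets of cardinality less than $\nu$, then there is a set $S\subset\kappa$ of cardinality $\kappa$ such that $\beta\notin D_\alpha$ for all distinct $\alpha,\beta\in S$. Apply it with $\nu=\mu^+$, and split $S$ into two sets $S',S''$ of cardinality $\kappa$. The set $J=\bigcup_{\alpha\in S'}D_\alpha$ is downward closed, contains $S'$, and misses $S''$. So $A_0^{(J)}\to A$ is a point of $BP$, and restriction to the arrow $J\subset\kappa$ is the required lift.
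\end{proof}

\subsection{The vanishing theorem}

\begin{proposition}\label{vanishing}
For every polynomial $T\colon\cC^{\op}\to\Ab$, the map $T(A)\to T(0)$ induces an isomorphism $H_0(BG;T)\cong T(0)$, and $H_n(BG;T)=0$ for $n>0$.
\end{proposition}

\begin{proof}
Fix $n\geq0$, and assume the statement in homological degrees less than $n$ for all polynomial functors. The spectral sequence of a product then gives:
\begin{itemize}
\item[$(*)$] if the restriction of a local system $L$ on $BG\times BG$ to the second factor comes from a reduced polynomial functor, then $H_p(BG\times BG;L)=0$ for $p<n$.
\end{itemize}

\emph{Step 1. The direct sum $\sigma\colon BG\times BG\to BG$ is surjective on $H_n(-;T)$.} The map $\sigma$ factors through the evident section $j$ of (\ref{parabolic}). By Lemma~\ref{flags}, it suffices to show that $j_*$ is surjective in degree $n$.

The Serre spectral sequence of (\ref{parabolic}) has $E^2_{pq}=H_p(BG\times BG;Y_q)$, with $Z=A$. By Lemma~\ref{radical} and $(*)$, these groups vanish for $q>0$ and $p<n$. So the edge map
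\[
e\colon H_n(BP;T)\longrightarrow H_n(BG\times BG;Y_0)
\]
is injective. The composite $ej_*$ is induced by the surjection $T(A\oplus X)\to Y_0(X)$. Its kernel is a reduced polynomial functor of $X$, so $ej_*$ is surjective by $(*)$. Hence $j_*$ is surjective.

Every $T$ is the sum of a constant and a reduced functor, and we treat the two cases in turn.

\emph{Step 2. Constant coefficients.} We may assume that $n>0$ and $T=\ZZ$. Define self-maps of $BG$ by $s(X)=X\oplus A$ and $t(X)=X^{(\omega)}$. The inductive hypothesis and the K\"unneth theorem give $H_n(BG\times BG)=H_n(BG)\oplus H_n(BG)$, and $\sigma_*(x,y)=s_*x+s_*y$.

The natural equivalence $X^{(\omega)}\simeq X\oplus X^{(\omega)}$ yields $t_*=s_*+s_*t_*$ on $H_n$. Also $ss\simeq s$, since $A\oplus A\simeq A$. Composing the last equation with $s_*$ therefore gives $s_*=0$. Thus $\sigma_*=0$, and $H_n(BG)=0$ by Step~1.

\emph{Step 3. Reduced coefficients.} We prove that $H_n(BG;T)=0$ by a second induction, on the degree of $T$. In degree zero, $T=0$. On $BG\times BG$ we have
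\[
T(X_1\oplus X_2)=T(X_1)\oplus T(X_2)\oplus\cro_2T(X_1,X_2).
\]
The functor $\cro_2T(A,-)$ is reduced and has smaller degree, so its homology vanishes in degrees at most $n$. Consequently
\begin{equation}\label{crossterm}
H_n(BG\times BG;\cro_2T)=0.
\end{equation}
By Step~2, the $i$-th projection induces an isomorphism $H_n(BG\times BG;T(X_i))\cong H_n(BG;T)$. Its inverse is induced by the diagonal.

Let $\delta\colon BG\to BG$ be the map $X\mapsto X\oplus X$. A natural map $p\colon X\oplus X\to X$ defines an endomorphism
\[
p^\sharp\colon H_n(BG;T)\xrightarrow{\ T(p)\ }H_n(BG;\delta^*T)\xrightarrow{\ \delta_*\ }H_n(BG;T).
\]
By Step~1 and the preceding paragraph, $H_n(BG;T)$ is the sum of the images of $p_1^\sharp$ and $p_2^\sharp$, where $p_1,p_2$ are the projections.

A matrix $u\in\GL_2(\ZZ)$ is a natural automorphism of $X\oplus X$, that is, a homotopy from $\delta$ to itself. Hence $(pu)^\sharp=p^\sharp$, and so
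\[
p_1^\sharp=p_2^\sharp=(p_1+p_2)^\sharp.
\]
On the other hand, $T(p_1+p_2)-T(p_1)-T(p_2)$ takes values in $\cro_2T(X,X)$. So $(p_1+p_2)^\sharp-p_1^\sharp-p_2^\sharp$ factors through the group (\ref{crossterm}), and is zero. It follows that $p_1^\sharp=p_2^\sharp=0$.
\end{proof}

\begin{corollary}\label{affine}
Let $K\in\cA$, and let $T\colon\cC^{\op}\to\Sp$ be polynomial. Then the map $T(K\oplus A)_{hG_K}\to T(K)$ is an equivalence.
\end{corollary}

\begin{proof}
By the homotopy orbit spectral sequence, it suffices to prove the corresponding statement in homology for a polynomial functor to $\Ab$. Taking the cofibre gives a fibration $\cE(A,K)\to BG_K\to BG$. Its spectral sequence has $E^2_{pq}=H_p(BG;Y_q)$, with $Z=K$. By Lemma~\ref{radical} and Proposition~\ref{vanishing}, all terms vanish except $E^2_{00}=T(K)$.
\end{proof}

What we need is a statement about homotopy fixed points of covariant functors. It follows by passing through the category of small linear functors.

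\begin{proposition}\label{fixed}
Let $K\in\cA$, and let $F\colon\cC\to\Sp$ be polynomial. Then the map $F(K)\to F(K\oplus A)^{hG_K}$ is an equivalence.
\end{proposition}

\begin{proof}
For every spectrum $W$, the functor $\hom(F(-),W)$ is contravariant and polynomial. By Corollary~\ref{affine}, the map
\[
\hom(F(K\oplus A),-)_{hG_K}\longrightarrow\hom(F(K),-)
\]
is an equivalence of small exact functors $\Sp\to\Sp$. Apply $\Nat(-,\id_{\Sp})$. This takes colimits to limits, and takes $\hom(Z,-)$ to $Z$ by Yoneda's lemma.
\end{proof}

\section{All equivariant maps are natural}\label{natural}

Proposition~\ref{fixed} accounts for one $G$-orbit in $\Map(K,A)$, that of the split monomorphisms. We now show that the other orbits can be discarded after one delooping.

Fix $K\in\cA$. By Yoneda's lemma, the bar construction on the group $\Map(K,X)$ is $\Map(K^\bullet,X)$ for a cosimplicial object $K^\bullet$ of $\cA$. Here $K^m=K^{\oplus m}$, and the cofaces are split monomorphisms. We forget the degeneracies, which does not change geometric realizations. Put $V_m=\Map(K^m,A)$, and let $U_m\subset V_m$ be the union of the components of split monomorphisms. Then $U_\bullet\to V_\bullet$ is a map of semisimplicial $G$-spaces.

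\begin{lemma}\label{position}
The map $|U_\bullet|\to|V_\bullet|=B\Map(K,A)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $V$ be a Kan complex modelling $\Map(K,A)$. The target is connected, and colimits of spaces commute with base change. The fibre is therefore $|W_\bullet|$, where $W_m\subset V^{m+1}$ is the union of the components of those $(v_0,\dots,v_m)$ for which
\[
(v_1-v_0,\dots,v_m-v_{m-1})\colon K^m\to A
\]
is a split monomorphism. The faces omit coordinates.

For a small subsum $A'\subset A$, let $W'_\bullet\subset W_\bullet$ consist of the components in which all $v_i$ factor through $A'$. Then $W_\bullet$ is the filtered union of the $W'_\bullet$. Let $e\colon K\to A$ be the inclusion of a summand outside $A'$. If $(v_0,\dots,v_m)\in W'_m$, then $(v_0,\dots,v_m,e)\in W_{m+1}$. Indeed, the relevant map $K^m\oplus K\to A'\oplus K$ is triangular, with split monomorphisms on the diagonal.

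Appending $e$ thus extends the inclusion $|W'_\bullet|\to|W_\bullet|$ over the cone. Hence $|W_\bullet|$ is contractible.
\end{proof}

\begin{proposition}\label{faithful}
For degreewise polynomial $F,F'\colon\cA\to\Sp$, the map
\[
\Nat(F,F')\longrightarrow\hom(F(A),F'(A))^{hG}
\]
is an equivalence.
\end{proposition}

\begin{proof}
Let $\Phi(F,F')$ be the fibre of this map, which is defined for arbitrary $F$ and $F'$. It is exact in both variables, and it takes colimits in $F$ to limits.

Suppose first that $F'$ is polynomial and $F=\Sigma^\infty_+B\Map(K,-)$. The map in question is the limit over $m$ of the first arrow in
\[
F'(K^m)\longrightarrow\hom(\Sigma^\infty_+V_m,F'(A))^{hG}\longrightarrow\hom(\Sigma^\infty_+U_m,F'(A))^{hG}.
\]
Since $(U_m)_{hG}=BG_{K^m}$, the composite is the equivalence of Proposition~\ref{fixed}. The limit of the second arrows is an equivalence by Lemma~\ref{position}. Hence $\Phi(F,F')=0$.

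So $\Phi(-,F')$ vanishes on the localizing subcategory $\mathcal L$ generated by the functors $\Sigma^\infty_+B\Map(K,-)$, $K\in\cA$. These generators are closed under smash products, and the one with $K=0$ is the unit. Thus $\mathcal L$ is closed under smash products. The formula
\[
B^{k+1}\Map(K,-)\simeq|B^k\Map(K^\bullet,-)|
\]
shows inductively that $\mathcal L$ contains $\Sigma^\infty_+B^k\Map(K,-)$ for all $k\geq1$. It therefore contains
\[
h^K\simeq\colim_k\Sigma^{-k}\Sigma^\infty B^k\Map(K,-).
\]
By Lemma~\ref{generators}, $\mathcal L$ contains all polynomial functors. This proves the proposition when $F$ and $F'$ are polynomial. In particular, it holds when each has only finitely many nonzero homotopy groups.

For the general case, note that $\ev$ commutes with Postnikov truncations. If $F$ is $a$-connective and $F'$ is $b$-truncated, then $\Phi(F,F')$ is $(b-a)$-truncated. Let $F'$ be bounded above. If $F$ is bounded, then $\Phi(F,F')\simeq\Phi(F,\tau_{\leq-m}F')$ for all $m$, so $\Phi(F,F')=0$. If $F$ is only bounded below, then $\Phi(F,F')\simeq\Phi(\tau_{\geq m}F,F')$ for all $m$, so again $\Phi(F,F')=0$. Finally, for arbitrary degreewise polynomial functors,
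\[
\Phi(F,F')\simeq\lim_{a,b}\Phi(\tau_{\geq-a}F,\tau_{\leq b}F')=0.\qedhere
\]
\end{proof}

\section{Classification of small polynomial functors}\label{classification}

Let $\Gamma=\pi_0G$ be the group of units of the ring $[A,A]$.

\begin{definition}\label{polyrep}
A $\Gamma$-module $M$ is \emph{polynomial of degree at most $n$} if the following two conditions hold.
\begin{enumerate}
\item[(a)] For each $m\in M$ there are $K\in\cA$ and $v\in[K,A]$ such that $gm=m$ for all $g\in\Gamma$ with $gv=v$.
\item[(b)] Let $f_0,\dots,f_n\in[A,A]$ satisfy $f_if_j=0$ for all $i,j$, and put $g_i=\id+f_i\in\Gamma$. Then the element $(g_0-1)\cdots(g_n-1)$ of the group ring $\ZZ[\Gamma]$ annihilates $M$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Evaluation at $A$ is an equivalence from the $\infty$-category of degreewise polynomial functors $\cA\to\Sp$ to the full subcategory of $\Sp^{BG}$ on the objects whose homotopy groups are polynomial $\Gamma$-modules. Such a functor $F$ has degree at most $n$ if and only if all the modules $\pi_iF(A)$ do. In that case $F(K)\simeq F(A)^{hG_K}$ for all $K\in\cA$.
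\end{theorem}

We finish the proof in the next section, after recording some consequences. The first is the classification of small functors.

\begin{corollary}\label{small}
Let $\cA$ be the category of $\lambda$-compact spectra. Evaluation at $A$ identifies
\begin{enumerate}
\item the $\lambda$-accessible functors $\Sp\to\Sp$ of degree at most $n$ with the objects of $\Sp^{BG}$ whose homotopy groups are polynomial of degree at most $n$;
\item the $\lambda$-accessible $n$-excisive functors $\Sp\to\Sp$ with the localizing subcategory of $\Sp^{BG}$ generated by the objects
\[
\hom(K_1,A)\wedge\dots\wedge\hom(K_k,A),\qquad 0\leq k\leq n,\quad K_i\in\cA.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
A $\lambda$-accessible functor is the extension of its restriction to $\cA$, so (1) is a case of the theorem. Every strongly cocartesian cube of spectra is a $\lambda$-filtered colimit of such cubes in $\cA$. So extension preserves $n$-excisive functors. Now (2) follows from Lemma~\ref{generators}, since $\ev$ preserves colimits and is fully faithful on these functors.
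\end{proof}

For $n=1$ the reduced part of the category in (2) is the opposite of the category of pro-objects in $\cA$. This is the description given in \cite{Chorny}.

For the rest of this section, $R$ is a connective $E_1$-ring spectrum and $\cA$ is the category of finitely generated free left $R$-modules. We take $\lambda=\mu=\aleph_0$ and $\kappa\geq\aleph_2$. Then $A\simeq R^{(\kappa)}$, $G=\GL_\kappa(R)$ and $\Gamma=\GL_\kappa(\pi_0R)$.

\begin{corollary}\label{finitary}
The $\infty$-category of finitary $n$-excisive functors from $R$-modules to spectra is equivalent to that of spectra with $\GL_\kappa(R)$-action whose homotopy groups are polynomial of degree at most $n$.
\end{corollary}

\begin{proof}
Finitary $n$-excisive functors are the same as $n$-excisive functors on finite $R$-modules, and finite $R$-modules form the stable envelope of $\cA$. By \cite[\S2]{BGMN}, restriction identifies the $n$-excisive functors from the stable envelope of an additive $\infty$-category to $\Sp$ with the functors of degree at most $n$ on that category. Apply Theorem~\ref{main}.
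\end{proof}

Reduced functors correspond to the representations $M$ with $M^{hG}=0$. When $R$ is the sphere, Glasman, \cite{Glasman}, identifies the reduced finitary $n$-excisive functors with spectral Mackey functors on the category of nonempty sets of cardinality at most $n$ and surjections. For $n=2$ these are the genuine $C_2$-spectra. All these categories are therefore full subcategories of $\Sp^{BG}$, and $BG$ is acyclic by Proposition~\ref{vanishing}.

\begin{corollary}
The topological Hochschild cohomology of $R$ is equivalent to $\hom_R(A,A)^{h\GL_\kappa(R)}$. If $R$ is discrete and $F,F'\colon\cA\to\Ab$ are polynomial, then
\[
\Ext^*_{\Fun(\cA,\Ab)}(F,F')\cong\Ext^*_{\ZZ[\GL_\kappa(R)]}(F(A),F'(A)).
\]
\end{corollary}

\begin{proof}
For a ring spectrum $E$, maps of $E$-modules are computed by totalizing the spectra $\Nat(E^{\wedge\bullet}\wedge F,F')$, and likewise in $\Sp^{BG}$. So Proposition~\ref{faithful} also holds for polynomial functors with values in $E$-modules. The case $E=H\ZZ$ is the second statement.

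For the first, take $E=R$ and let $F=F'$ be the inclusion of $\cA$ into $R$-modules. Additive functors from $\cA$ to $R$-modules are $R$-bimodules, and the inclusion corresponds to the bimodule $R$.
\end{proof}

\begin{corollary}
Let $R,R'$ be connective ring spectra, with a given ring isomorphism $\pi_0R\cong\pi_0R'$. Suppose that a homotopy equivalence $B\GL_\kappa(R)\simeq B\GL_\kappa(R')$ induces the resulting isomorphism of fundamental groups. Then $R\simeq R'$ as $E_1$-rings.
\end{corollary}

\begin{proof}
Right $R$-modules are the additive functors $\cA\to\Sp$. By Theorem~\ref{main}, they are also the local systems on $B\GL_\kappa(R)$ whose homotopy groups have the form $N\otimes_{\pi_0R}(\pi_0R)^{(\kappa)}$. The given equivalence thus induces a $t$-exact equivalence of module categories, which agrees with the given isomorphism on hearts. It carries $R$ to a projective $R'$-module whose $\pi_0$ is free of rank one, and such a module is equivalent to $R'$, \cite[\S7.2.2]{HA}. Now take endomorphism rings.
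\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsection}

Full faithfulness is Proposition~\ref{faithful}, and the formula for $F(K)$ is Proposition~\ref{fixed}. It remains to determine the image. We start with ordinary modules.

\begin{lemma}\label{heart}
A $\Gamma$-module is polynomial of degree at most $n$ if and only if it is isomorphic to $F(A)$ for some $F\colon\cA\to\Ab$ of degree at most $n$.
\end{lemma}

\begin{proof}
Every element of $F(A)$ is in the image of $F(v)$ for some $v\colon K\to A$ with $K\in\cA$. This gives (a). In the situation of (b) we have $\prod_{i\in S}g_i=\id+f_S$, so (b) follows from (\ref{deviation}).

Conversely, let $M$ satisfy (a) and (b), and let $m\in M$. Choose a map $\iota\colon K\to A$ as in (a). Replacing it by a small subsum through which it factors, we may assume that it is a split monomorphism. Put $V=[K,A]$, and let $U\subset V$ be the set of split monomorphisms. By Lemma~\ref{transitive}, $U=\Gamma\iota$. So $\varphi(g\iota)=gm$ defines an equivariant function $\varphi\colon U\to M$.

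We shall extend $\varphi$ to a function $\psi\colon V\to M$ of degree at most $n$. This means that
\begin{equation}\label{difference}
\sum_{S\subset\{0,\dots,n\}}(-1)^{|S|}\psi(v+w_S)=0
\end{equation}
for all $v,w_0,\dots,w_n\in V$.

First, (\ref{difference}) holds for $\varphi$ whenever some $r\in[A,K]$ satisfies $rv=\id$ and $rw_i=0$ for all $i$. Indeed, the maps $f_i=w_ir$ then have zero composites, and $\prod_{i\in S}(\id+f_i)$ sends $v$ to $v+w_S$. So we may apply (b) to $\varphi(v)$.

A family $e=(e_0,\dots,e_n)$ in $V$ is \emph{fresh} for a finite subset of $V$ if the $e_i$ are inclusions of distinct summands of $A$, all lying outside a small subsum through which the members of that subset factor. Fresh families always exist. If $e$ is fresh for $v$, then $v+e_S\in U$ for $S\neq\emptyset$, and we put
\[
\psi_e(v)=-\sum_{S\neq\emptyset}(-1)^{|S|}\varphi(v+e_S).
\]
If $v\in U$, then $v$ has a retraction killing all the $e_i$, so $\psi_e(v)=\varphi(v)$. Now let $v$ be arbitrary, and let $e'$ be fresh for $v$ and the $e_i$. Applying the last remark to the elements $v+e_S$ and $v+e'_{S'}$ gives
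\[
\psi_e(v)=\sum_{S,S'\neq\emptyset}(-1)^{|S|+|S'|}\varphi(v+e_S+e'_{S'})=\psi_{e'}(v).
\]
Any two fresh families can be compared with a third. So $\psi(v)=\psi_e(v)$ is independent of $e$, and $\psi$ extends $\varphi$.

To check (\ref{difference}), take $e$ fresh for $v,w_0,\dots,w_n$. For $j\in S'$, the projection onto the summand $e_j$ is a retraction of $v+e_{S'}$ that kills all the $w_i$. So (\ref{difference}) holds for $\varphi$ at each $v+e_{S'}$ with $S'\neq\emptyset$, and hence for $\psi$ at $v$. Any extension of $\varphi$ of degree at most $n$ is given by the formula defining $\psi_e$. Thus $\psi$ is unique, and therefore equivariant.

Let $P_K(X)$ be the quotient of the integral group ring of $[K,X]$ by the $(n+1)$-st power of its augmentation ideal. This functor has degree at most $n$ and commutes with $\lambda$-filtered colimits. By (\ref{difference}), $\psi$ induces a map of $\Gamma$-modules $P_K(A)\to M$, whose image contains $m$.

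Summing over $m$, we obtain a surjection $F_0(A)\to M$ with $F_0$ of degree at most $n$. Its kernel again satisfies (a) and (b). Hence $M$ is the cokernel of a map $F_1(A)\to F_0(A)$, with $F_1$ of degree at most $n$. By Proposition~\ref{faithful}, applied to the associated Eilenberg--Mac Lane functors, this map comes from a natural transformation $F_1\to F_0$. Since evaluation is exact, its cokernel is the required functor.
\end{proof}

The statement about degrees in Theorem~\ref{main} follows. Indeed, let $F$ be degreewise polynomial. If $\pi_iF(A)$ has degree at most $n$, then it is the value of a functor of degree at most $n$. That functor is isomorphic to $\pi_iF$ by Proposition~\ref{faithful}. The converse is part of the lemma.

Finally, let $M\in\Sp^{BG}$ have polynomial homotopy groups. The essential image of an exact fully faithful functor is closed under shifts and extensions. So Lemma~\ref{heart} shows that $M$ is in the image if it has only finitely many nonzero homotopy groups. Note also that every object of $\cA$ is a retract of $A$. Hence a map of functors is an isomorphism on $\pi_i$ if and only if its value at $A$ is.

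Suppose that $M$ is bounded below. By full faithfulness, its Postnikov tower is the image of a tower of polynomial functors $F_b$, and $F_b\simeq\tau_{\leq b}F_{b+1}$. The functor $F=\lim_bF_b$ on $\cA$ then satisfies $\tau_{\leq b}F\simeq F_b$. So it is degreewise polynomial. Since $\ev$ commutes with truncations, $F(A)\simeq\lim_b\tau_{\leq b}M\simeq M$.

For general $M$, the sequence of covers $\tau_{\geq-a}M$ is, in the same way, the image of a sequence of degreewise polynomial functors, each a connective cover of the next. Their colimit is degreewise polynomial, and its value at $A$ is $M$. \qed

\begin{thebibliography}{99}

\bibitem{AC}
G.~Arone and M.~Ching.
\newblock A classification of Taylor towers of functors of spaces and spectra.
\newblock {\em Adv. Math.}, 272:471--552, 2015.

\bibitem{BGMN}
C.~Barwick, S.~Glasman, A.~Mathew, and T.~Nikolaus.
\newblock $K$-theory and polynomial functors.
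\newblock arXiv:2102.00936.

\bibitem{Betley2}
S.~Betley.
\newblock Homology of $Gl(R)$ with coefficients in a functor of finite degree.
\newblock {\em J. Algebra}, 150:73--86, 1992.

\bibitem{Betley}
S.~Betley.
\newblock Stable $K$-theory of finite fields.
\newblock {\em $K$-Theory}, 17:103--111, 1999.

\bibitem{Chorny}
B.~Chorny.
\newblock A classification of small homotopy functors from spectra to spectra.
\newblock arXiv:1303.7108.

\bibitem{Chorny2}
B.~Chorny.
\newblock A classification of small linear functors.
\newblock arXiv:1409.8525.

\bibitem{Djament}
A.~Djament.
\newblock Sur l'homologie des groupes unitaires \`a coefficients polynomiaux.
\newblock {\em J. $K$-Theory}, 10:87--139, 2012.

\bibitem{DM}
B.~I. Dundas and R.~McCarthy.
\newblock Stable $K$-theory and topological Hochschild homology.
\newblock {\em Ann. of Math.}, 140:685--701, 1994.

\bibitem{EM}
S.~Eilenberg and S.~Mac~Lane.
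\newblock On the groups $H(\Pi,n)$. II.
\newblock {\em Ann. of Math.}, 60:49--139, 1954.

\bibitem{FFSS}
V.~Franjou, E.~M. Friedlander, A.~Scorichenko, and A.~Suslin.
\newblock General linear and functor cohomology over finite fields.
\newblock {\em Ann. of Math.}, 150:663--728, 1999.

\bibitem{Glasman}
S.~Glasman.
\newblock Goodwillie calculus and Mackey functors.
\newblock arXiv:1610.03127.

\bibitem{Goodwillie}
T.~G. Goodwillie.
\newblock Calculus. III. Taylor series.
\newblock {\em Geom. Topol.}, 7:645--711, 2003.

\bibitem{Hajnal}
A.~Hajnal.
\newblock Proof of a conjecture of S.~Ruziewicz.
\newblock {\em Fund. Math.}, 50:123--128, 1961.

\bibitem{HM}
P.~de~la Harpe and D.~McDuff.
\newblock Acyclic groups of automorphisms.
\newblock {\em Comment. Math. Helv.}, 58:48--71, 1983.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher Algebra}.
\newblock 2017.

\bibitem{NS}
Yu.~P. Nesterenko and A.~A. Suslin.
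\newblock Homology of the full linear group over a local ring, and Milnor's $K$-theory.
\newblock {\em Math. USSR-Izv.}, 34:121--145, 1990.

\bibitem{Quillen}
D.~Quillen.
\newblock Characteristic classes of representations.
\newblock In {\em Algebraic $K$-theory (Evanston, 1976)}, volume 551 of {\em Lecture Notes in Math.}, pages 189--216. Springer, 1976.

\bibitem{Scorichenko}
A.~Scorichenko.
\newblock {\em Stable $K$-theory and functor homology over a ring}.
\newblock PhD thesis, Northwestern University, 2000.

\end{thebibliography}

\end{document}
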